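\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
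\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\trace}{\operatorname{Trace}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}[1]{\|#1\|_{\mathrm{reg}}}
\newcommand{\bto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\title{It\^o-Wentzell-Lions formula for conditional measure flows under an arbitrary filtration, and its sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an It\^o-Wentzell-Lions formula along the conditional laws of a square integrable c\`adl\`ag semimartingale given an arbitrary subfiltration. The jumps need not be summable, the drift of the random field is only continuous, and its martingale coefficient is only once differentiable. For an immersed subfiltration, continuous second derivatives of the field suffice. Without immersion, the formula holds for all fields whose Lions derivatives have modulus of continuity $\omega$ if and only if $\int_0^1\omega(x)\log(1/x)\,\dd x/x<\infty$. When this integral diverges, a deterministic functional of the conditional law of a Brownian motion can fail to be a semimartingale.
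\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The It\^o-Wentzell formula describes a random field evaluated along a semimartingale \cite{Kunita}. The It\^o-Lions formula describes a deterministic functional evaluated along a flow of measures \cite{CCD,CD1,CD2}. Dos Reis and Platonov \cite{dRP} combined the two. Their joint chain rule expands $u_t(X_t,\mu_t)$, where $\dd u_t=\phi_t\,\dd t+\psi_t\cdot\dd W_t$ and $\mu_t$ is the law of an It\^o process $Y_t$ conditional on one of two independent Brownian motions. It asks only that $\phi$ be continuous and $\psi$ be once differentiable.

Later work has enlarged the class of processes. Fadle, Talbi and Touzi \cite{FTT} treat continuous semimartingales. Liu and Zhang \cite{LZ} and Talbi and Touzi \cite{TT} allow jumps, building on the formulae for deterministic functionals in \cite{GPW,TTZ,GZ}. These three papers require second order derivatives of $\phi$ and $\psi$, and \cite{GZ,LZ,TT} require the jumps of $Y$ to be absolutely summable.

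A more structural restriction concerns the information. For a subfiltration $\bG=(\cG_t)$ of $\bF=(\cF_t)$, the natural flow is
\[
\mu_t=\Law(Y_t\,|\,\cG_t).
\]
To our knowledge, the existing chain rules for general semimartingales either assume that $\bG$ is immersed in $\bF$ (the H-hypothesis), as in \cite{GZ,BTW}, or condition on one fixed $\sigma$-field, as in \cite{FTT,TT}. In both situations the measures $\mu_t$ are the marginals of a single conditional law on path space, and the proofs rely on this. The property is lost when later observations are informative about the past of $Y$, as in filtering or with delayed information. In that direction, It\^o formulae are known for deterministic functionals and particular dynamics: see \cite{Martini} for the equations of nonlinear filtering and \cite{CKLS} for measure-valued martingales. See also \cite{GuZ} for a formula on $\cP_2(\cP_2(\bR^d))$.

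\smallskip
\emph{Our contribution.} Theorem \ref{thm:joint} is a joint chain rule for an arbitrary subfiltration $\bG$, any square integrable c\`adl\`ag semimartingale $Y$ and any semimartingale $X$. As in \cite{dRP}, no derivative of $\phi$ and only first derivatives of $\psi$ are used. The theorem has two cases.
\begin{enumerate}[(I)]
\item If $\bG$ is immersed, continuous derivatives with natural growth suffice. This removes both the summability of the jumps and the second derivatives of $\phi,\psi$ from the results above. Corollary \ref{cor:dRP} deduces the joint chain rule of \cite{dRP} from it.
\item If $\bG$ is arbitrary, it suffices that the Lions derivatives have, in their spatial variables, a modulus of continuity $\omega$ with
\begin{equation}\label{eq:dini}
\int_0^1\omega(x)\log\frac1x\,\frac{\dd x}{x}<\infty .
\end{equation}
\end{enumerate}
One would like to drop \eqref{eq:dini}, so that continuous second derivatives suffice for every filtration. Theorem \ref{thm:sharp} shows that this is false, and that \eqref{eq:dini} is the exact threshold. For \emph{every} modulus violating it there are a Brownian motion $Y$, a subfiltration and a deterministic functional $u$ with that modulus for which $u_t(\mu_t)$ is not a semimartingale. Thus every H\"older modulus is admissible, and $\omega(x)\asymp(\log\frac1x)^{-\gamma}$ is admissible exactly when $\gamma>2$.

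In Case (II), bounded derivatives need only second moments of $Y$. Growing derivatives need higher moments, and we do not claim that these moment conditions are optimal.

\smallskip
\emph{Methodological perspective.} The main step is to show that $\mu$ has finite quadratic variation in a norm dual to the regularity of the derivatives. Without immersion, we obtain this from an entropy estimate: after Gaussian smoothing with variance $s$, any observer gains at most $C/s$ units of information, whatever the filtration. Entropy was used to bound the variation of posterior martingales by Neyman \cite{Neyman}, and Newton \cite{Newton} relates information gain to the quadratic variation of a filter. Quadratic variations paired with bilinear forms appear in \cite{DGR}.

The chain rule then follows by finite-dimensional approximation. We use finite-rank Markov operators, an idea of \cite{CKLS} also used in \cite{GPW,GZ,LZ}, and Bernstein polynomials, which are averaged versions of the empirical projections of \cite{CCD,dRP}. No derivative is ever exchanged with a stochastic integral.

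\medskip
\textbf{Organisation of the paper.} Section \ref{sec:notation} contains the setting and two finite-dimensional tools. Section \ref{sec:calculus} constructs the integrals with respect to $\mu$. The chain rules are proved in Section \ref{sec:chain}, and the necessity of \eqref{eq:dini} in Section \ref{sec:sharp}.

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Notation and spaces}

Time runs over $[0,T]$ and all filtrations satisfy the usual conditions. We write $\cP_2=\cP_2(\bR^d)$, with the Wasserstein distance $W_2$, and put $\la f,\nu\ra=\int f\,\dd\nu$ and $w(v)=1+|v|$. The space $\cC_b^2$ consists of the bounded functions on $\bR^d$ with two bounded continuous derivatives. The total variation of a process $A$ is $|A|$, the trace of the bracket $[Z,Z]$ is $[Z]$, and a superscript $c$ denotes the continuous part. We refer to \cite{Protter} for standard stochastic calculus. Constants $c,C>0$ may change from line to line.

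A filtration $\bG\subset\bF$ is \emph{immersed} in $\bF$ if every $\bG$-martingale is an $\bF$-martingale. Equivalently, $\cF_t$ and $\cG_T$ are conditionally independent given $\cG_t$, for every $t$. A \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. Note that $\omega(\lambda x)\le(1+\lambda)\omega(x)$.

\subsection{The conditional measure flow}

Let $Y=Y_0+M+V$ be a c\`adl\`ag $\bR^d$-valued $\bF$-semimartingale, where $M$ is a martingale and $V$ is adapted with finite variation. Put $Y^*=\sup_t|Y_t|$. The following is in force throughout Sections \ref{sec:notation}--\ref{sec:chain}.

\begin{assumption}\label{ass:Y}
We have $\bE[|Y_0|^2+[M]_T+|V|_T^2]<\infty$, and the filtration $\bG\subset\bF$ falls under one of two cases.
\begin{enumerate}[(I)]
\item $\bG$ is immersed in $\bF$. We then set $r=1$.
\item $\bG$ is arbitrary. We then fix a modulus $\omega$ satisfying \eqref{eq:dini} and an exponent $r\in[0,1]$ with $\bE[(Y^*)^{2+2r}]<\infty$. The choice $r=0$ is always allowed.
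\end{enumerate}
\end{assumption}

The random field and the process $X$ will be adapted to a filtration $\bH=(\cH_t)\supset\bG$ in which $\bG$ is immersed. One can always take $\bH=\bG$, and in Case (I) also $\bH=\bF$.

By de la Vall\'ee Poussin's argument, choose a concave, increasing, unbounded function $\ell\ge1$ on $[0,\infty)$ such that the radial weight
\[
a(v)=w(v)\ell(|v|)\ \text{ in Case (I)},\qquad a(v)=w(v)^{1+r}\ell(|v|)\ \text{ in Case (II)}
\]
satisfies $\bE[a(Y^*)^2+\ell(Y^*)^2(|V|_T^2+[Y]_T)]<\infty$. By concavity, $a(v+z)\le Ca(v)a(z)$. Set
\[
L_t=\bE[a(Y^*)^2|\cG_t],\qquad \Xi=\sup_tL_t<\infty,\qquad \cK_R=\{\mu\in\cP_2:\la a^2,\mu\ra\le R\}.
\]
Each $\cK_R$ is convex and compact in $\cP_2$. The flow $\mu_t=\Law(Y_t|\cG_t)$ has a weakly c\`adl\`ag version \cite{Yor}. It stays in $\cK_\Xi$, so it is c\`adl\`ag in $\cP_2$.

\subsection{Derivatives in the measure argument}

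A continuous $F:\cP_2\to\bR$ has \emph{linear derivative} $DF:\cP_2\times\bR^d\to\bR$ if $DF$ is continuous, has at most quadratic growth in $v$ uniformly on compact subsets of $\cP_2$, and
\[
F(\mu')-F(\mu)=\int_0^1\big\la DF(\mu+\lambda(\mu'-\mu),\cdot),\mu'-\mu\big\ra\,\dd\lambda .
\]
We normalise by $DF(\mu,0)=0$. Let $D^2F(\mu,v,\cdot)$ be the linear derivative of $DF(\cdot,v)$. The Lions derivatives are $\partial_\mu F=\partial_vDF$ and $\partial^2_\mu F=\partial_v\partial_{v'}D^2F$, see \cite[Chapter 5]{CD1}.

A \emph{kernel} is a function $K(v,v')$ with continuous derivatives $\partial_vK$, $\partial_{v'}K$ and $\nabla K:=\partial_v\partial_{v'}K$. We pair kernels only with products of measures of total mass zero, so we may always assume $K(0,\cdot)=K(\cdot,0)=0$. For a continuous map $G$ on $\bR^d$ put
\[
\reg G=\sup_v\frac{|G(v)|}{w(v)^r}+\sup_{0<|v-z|\le1}\frac{|G(v)-G(z)|}{w(v)^r\,\omega(|v-z|)},
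\]
where \emph{the second term is omitted in Case (I)}. On $\bR^d\times\bR^d$ we use the same definition with the weight $w(v)^rw(v')^r$.

For functions or for kernels, we write $g_n\bto g$ if $\sup_n\reg{\nabla g_n}<\infty$ and $\nabla g_n\to\nabla g$ locally uniformly. For functions, we say that $g_n\bto g$ \emph{to second order} if in addition the Hessians are uniformly bounded and converge locally uniformly.

\subsection{The projection map}

Fix $\rho\in\cC_c^\infty(\bR^d,\bR^d)$ with $\rho(v)=v$ for $|v|\le1$, and let $\rho_n(v)=n\rho(v/n)$. Then
\begin{equation}\label{eq:rho}
|\rho_n(v)|\le C|v|,\qquad|\nabla\rho_n|\le C,\qquad|\nabla^2\rho_n|\le C/w,\qquad\rho_n(v)=v\ \text{ for }|v|\le n .
\end{equation}
Let $\mathsf b$ be the tensor product of $d$ centred cubic B-splines, and $\chi^n_j(v)=\mathsf b(n\rho_n(v)-j)$ for $j\in\mathbb Z^d$. These functions are nonnegative, lie in $\cC_b^2$ and sum to one, and only finitely many are nonzero. Define
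\[
\Pi_n\mu=\sum_j\la\chi^n_j,\mu\ra\delta_{j/n},\qquad S_ng=\sum_jg(j/n)\chi^n_j .
\]
On kernels, $S_n$ acts in both variables.

\begin{lemma}\label{lem:proj}
We have $\Pi_n\cK_R\subset\cK_{CR}$, and $W_2(\Pi_n\mu,\mu)\to0$ uniformly on $\cK_R$. For functions and kernels, $\reg{\nabla S_ng}\le C\reg{\nabla g}$, and $g_n\bto g$ implies $S_ng_n\bto g$. For functions, the last implication also holds to second order.
\end{lemma}

\begin{proof}
If $\xi$ has law $\mu$, then $\Pi_n\mu$ is the law of a variable within distance $C/n$ of $\rho_n(\xi)$. This gives the first assertion.

Write $S_ng=\bar g\circ\rho_n$, where $\bar g(y)=\sum_j\mathsf b(ny-j)g(j/n)$. The derivative of a B-spline is a difference of two translates of the B-spline of one degree less. Summation by parts therefore gives, for $|\alpha|\le2$,
\[
\partial^\alpha\bar g(y)=\sum_j\mathsf b_\alpha(ny-j)\int(\partial^\alpha g)\Big(\frac{j+z}n\Big)\pi_\alpha(\dd z).
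\]
Here $\pi_\alpha$ is a compactly supported probability measure, and $\mathsf b_\alpha\ge0$ is a compactly supported Lipschitz function whose integer translates sum to one. Thus $\partial^\alpha\bar g$ is an average of $\partial^\alpha g$ over distances at most $C/n$.

Such averaging preserves growth bounds and locally uniform convergence. It also preserves the modulus, up to a constant. This is clear at distances $x\ge1/n$. At distances $x<1/n$ the increment is at most $Cnx\,\omega(1/n)\le C\omega(x)$, times the weight. The chain rule and \eqref{eq:rho} complete the proof for functions. For kernels, apply the argument in each variable.
\end{proof}

\subsection{The It\^o-Wentzell formula in finite dimension}

All our random fields satisfy, for each fixed argument $z$ and almost surely,
\begin{equation}\label{eq:field}
u_t(z)=u_0(z)+\int_0^t\phi_s(z)\,\dd A_s+\int_0^t\psi_s(z)\,\dd N_s,\qquad t\in[0,T].
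\end{equation}
Relative to $\bH$, the process $A$ is adapted and c\`adl\`ag with finite variation, $N$ is a locally square integrable martingale, $u(z)$ is adapted, $\phi(z)$ is optional and $\psi(z)$ is predictable. Finite sums of such integrals are allowed. Hypotheses are then imposed on each summand, and we suppress the sums from the notation.

We call a nonnegative process \emph{$N$-dominated} if it is bounded by a predictable process $H$ with $\int_0^TH^2\,\dd\la N\ra<\infty$ a.s. In that case also $\int_0^TH^2\,\dd[N]<\infty$ a.s.

\begin{lemma}\label{lem:finite}
Let $E$ be $\bR^m$ or a simplex, $Z$ an $E$-valued $\bH$-semimartingale, and $u$ a field on $E$ satisfying \eqref{eq:field}. Assume that $t\mapsto u_t$ is a.s.\ c\`adl\`ag in $\cC^2(E)$, with uniform convergence on compact sets, and that $\phi_t\in\cC^0(E)$ and $\psi_t\in\cC^1(E)$. Assume that, for each compact $\cK\subset E$, $\int_0^T\|\phi_s\|_{\cC^0(\cK)}\dd|A|_s<\infty$ a.s.\ and $\|\psi\|_{\cC^1(\cK)}$ is $N$-dominated. Then
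\begin{align*}
u_t(Z_t)-u_0(Z_0)={}&\int_0^t\phi_s(Z_{s-})\dd A_s+\int_0^t\psi_s(Z_{s-})\dd N_s+\int_0^t\nabla u_{s-}(Z_{s-})\cdot\dd Z_s\\
&+\frac12\int_0^t\trace\{\nabla^2u_{s-}(Z_{s-})\,\dd[Z,Z]^c_s\}+\int_0^t\nabla\psi_s(Z_{s-})\cdot\dd[Z,N]^c_s+\sum_{s\le t}J_s,
\end{align*}
where $J_s=u_s(Z_s)-u_s(Z_{s-})-\nabla u_{s-}(Z_{s-})\cdot\Delta Z_s$. If $[Z,N]=0$, the conditions on $\psi$ are needed only with $\cC^0$ in place of $\cC^1$.
\end{lemma}

\begin{proof}
Replacing $Z$ by $\rho_n(Z)$ changes no term on $\{\sup_t|Z_t|<n\}$, so we may assume that $E$ is a simplex. By continuity in $z$, almost surely $\Delta u_s=\phi_s\Delta A_s+\psi_s\Delta N_s$ on $E$ for all $s$. Hence
\begin{equation}\label{eq:jumpsplit}
J_s=\big[u_{s-}(Z_s)-u_{s-}(Z_{s-})-\nabla u_{s-}(Z_{s-})\cdot\Delta Z_s\big]+\big[\Delta u_s(Z_s)-\Delta u_s(Z_{s-})\big],
\end{equation}
and
\begin{equation}\label{eq:jumpbound}
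|J_s|\le C\big(\|u_{s-}\|_{\cC^2}|\Delta Z_s|^2+\|\phi_s\|_{\cC^0}|\Delta A_s|+\|\psi_s\|_{\cC^1}|\Delta Z_s||\Delta N_s|\big).
\end{equation}
The right side is summable by the Cauchy-Schwarz inequality.

Identify points of $E$ with probability vectors. The Bernstein polynomial $\mathsf B_kg(z)$ is the mean of $g$ at the empirical distribution of $k$ independent draws from $z$. Up to a factor tending to one, its derivatives of order at most two are averages of the corresponding derivatives of $g$, at points within $C/k$ of that empirical distribution. So the operators $\mathsf B_k$ are uniformly bounded and converge strongly to the identity on $\cC^j(E)$, for $j=0,1,2$.

The field $\mathsf B_ku_t(z)$ is a finite sum $\sum_iu_t(z_i)b_i(z)$ with polynomials $b_i$, and has coefficients $\mathsf B_k\phi$ and $\mathsf B_k\psi$. The formula for it follows from It\^o's formula and the product rule.

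Now let $k\to\infty$. A c\`adl\`ag path is relatively compact, so $\mathsf B_ku_s\to u_s$ in $\cC^2(E)$ uniformly in $s$. This handles the two integrals involving $u$. The other terms converge by dominated convergence, using Lenglart's inequality for the $\dd N$ integral, the Kunita-Watanabe inequality for the $\dd[Z,N]^c$ integral, and \eqref{eq:jumpbound} for the sum. If $[Z,N]=0$, then $\Delta Z\Delta N=0$ and $\nabla\psi$ is never used.
\end{proof}

\section{Stochastic calculus along a conditional flow of measures}\label{sec:calculus}

For a deterministic partition $\pi=\{0=t_0<\dots<t_k=T\}$, let $\Delta_i$ denote the increment from $t_i$ to $t_{i+1}$.

\subsection{An entropy estimate}

Let $P_s$ be convolution with the density $\gamma_s$ of $\mathcal N(0,sI_d)$. For probability densities, write $\Ent(p)=\int p\log p$ and $\Ent(p|q)=\int p\log(p/q)$.

\begin{proposition}\label{prop:entropy}
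For every subfiltration $\bG$, every partition and every $s\in(0,1]$,
\[
\sum_i\bE\big[\Ent(P_s\mu_{t_{i+1}}|P_s\mu_{t_i})\big]\le\frac{C_d}{s}\Big(1+\bE\big[|Y_0|^2+[M]_T+|V|_T^2\big]\Big).
\]
\end{proposition}

\begin{proof}
Let $F_i=P_s\log P_s\mu_{t_i}$, a $\cG_{t_i}$-measurable random function. Since
\[
\Ent(p|q)=\Ent(p)-\Ent(q)-\int(p-q)\log q,
\]
the sum equals
\begin{equation}\label{eq:telescope}
\bE\big[\Ent(P_s\mu_T)-\Ent(P_s\mu_0)\big]-\sum_i\bE\big[F_i(Y_{t_{i+1}})-F_i(Y_{t_i})\big].
\end{equation}
The bounds below show that all these terms are integrable. For any $\mu\in\cP_2$,
\[
-\tfrac d2\log(2\pi)-\tfrac12\big(\la|\cdot|^2,\mu\ra+d\big)\le\Ent(P_s\mu)\le-\tfrac d2\log(2\pi s).
\]
The lower bound is a comparison with $\gamma_1$, and the upper bound follows from $P_s\mu\le\gamma_s(0)$. This controls the first term of \eqref{eq:telescope}.

The function $\log P_s\mu(x)+|x|^2/(2s)$ is a log-Laplace transform up to a constant, hence convex. So $F_i(v)+|v|^2/(2s)$ is convex, and
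\begin{equation}\label{eq:semiconvex}
F_i(Y_{t_{i+1}})-F_i(Y_{t_i})\ge\nabla F_i(Y_{t_i})\cdot\Delta_iY-\frac{|\Delta_iY|^2}{2s}.
\end{equation}
Let $m=\la|\cdot|,\mu_{t_i}\ra$. The closed ball of radius $2m$ has mass at least $1/2$, so
\[
\tfrac12e^{-(|x|+2m)^2/(2s)}\le(2\pi s)^{d/2}P_s\mu_{t_i}(x)\le1 .
\]
The convex function $sF_i(v)+|v|^2/2+\frac{sd}2\log(2\pi s)$ is therefore bounded in absolute value by $C(1+|v|+m)^2$. By convexity its gradient is at most $C(1+|v|+m)$; compare \cite{PW}. Consequently
\[
|\nabla F_i(Y_{t_i})|\le\frac Cs\Big(1+Y^*+\sup_t\bE[Y^*|\cG_t]\Big),
\]
and the right side is in $L^2$ by Doob's inequality. Since $\nabla F_i(Y_{t_i})$ is $\cF_{t_i}$-measurable, it is orthogonal to $\Delta_iM$. Take expectations in \eqref{eq:semiconvex} and sum, using $\sum_i|\Delta_iV|\le|V|_T$ and $\sum_i\bE|\Delta_iY|^2\le2\bE[[M]_T+|V|_T^2]$.
\end{proof}

\subsection{Quadratic variation of the flow}

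We consider norms $\|\cdot\|$, possibly infinite, on signed measures with mass zero and finite second moment. For functions and kernels, the dual seminorms are
\[
\|g\|'=\sup_{\|\nu\|\le1}|\la g,\nu\ra|,\qquad\|K\|'=\sup_{\|\nu\|,\|\nu'\|\le1}|\la K,\nu\otimes\nu'\ra| .
\]

\begin{proposition}\label{prop:qv}
There is such a norm, with $(\mu,\mu')\mapsto\|\mu'-\mu\|$ lower semicontinuous on $\cP_2\times\cP_2$, for which the following hold.
\begin{enumerate}[i)]
\item The sums $Q^\pi=\sum_i\|\Delta_i\mu\|^2$ are bounded in probability. That is, $\vartheta(R):=\sup_\pi\bP(Q^\pi>R)\to0$ as $R\to\infty$.
\item For functions and kernels, $\|g\|'\le C\reg{\nabla g}$, and $g_n\bto0$ implies $\|g_n\|'\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Case (I).} Let $\|\nu\|$ be the supremum of $\la g,\nu\ra$ over $g\in\cC^1$ with $|\nabla g|\le a$ and $\sup|\nabla g|/w<\infty$. It is a supremum of continuous functionals. Immersion gives $\mu_t=\Law(Y_t|\cG_T)$, so $\|\Delta_i\mu\|\le\bE[a(Y^*)|\Delta_iY|\,|\,\cG_T]$. Hence
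\[
Q^\pi\le L_T\,\bE\Big[\sum_i|\Delta_iY|^2\Big|\cG_T\Big],
\]
which proves i). Clearly $\|g\|'\le\sup|\nabla g|/a$. Applying this in each variable gives $\|K\|'\le C\sup|\nabla K|/(a\otimes a)$. Since $w/a\to0$ at infinity, ii) follows.

\emph{Step 2: Case (II), the norm.} Let $\fm$ be the sum of $\delta_1$ and the measure $\dd s/s$ on $(0,1/2]$. Put
\[
\Omega(s,s')=\omega(\sqrt{s\wedge s'}),\qquad\kappa(s)=\int\Omega(s,s')\fm(\dd s')\ge\omega(\sqrt s).
\]
Condition \eqref{eq:dini} says exactly that $\int\kappa\,\dd\fm<\infty$. Choose a nonincreasing $\lambda\ge1$ with $\lambda(0+)=\infty$ and $\int\lambda\kappa\,\dd\fm<\infty$. Define
\[
n_s(\nu)=\sqrt s\int a(x)|P_s\nu(x)|\,\dd x,\qquad\|\nu\|^2=\int\lambda(s)\kappa(s)n_s(\nu)^2\,\fm(\dd s).
\]
Fatou's lemma gives lower semicontinuity. For probability densities $p,q$ we have $\int(\sqrt p-\sqrt q)^2\le\Ent(p|q)$, and so
\[
\Big(\int a|p-q|\Big)^2\le2\Ent(p|q)\int a^2(p+q).
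\]
As $\int a^2P_s\mu_t\le C\,\Xi$, we obtain
\[
Q^\pi\le C\,\Xi\int\lambda(s)\kappa(s)\,s\sum_i\Ent(P_s\mu_{t_{i+1}}|P_s\mu_{t_i})\,\fm(\dd s).
\]
By Proposition \ref{prop:entropy} the integral is bounded in $L^1$, uniformly in $\pi$. This proves i).

\emph{Step 3: Case (II), duality.} Since $\|g\otimes g\|'=(\|g\|')^2$, it suffices to prove ii) for kernels. Set $\cL_1g=g-g(0)$, and $\cL_sg=-s\Delta P_sg$ for $s\le1/2$. The identity $g=P_1g-\int_0^{1/2}P_s(\Delta P_sg)\,\dd s$ gives
\[
\la g,\nu\ra=\int\fm(\dd s)\int\cL_sg(x)\,P_s\nu(x)\,\dd x .
\]
Using this in both variables,
\begin{gather*}
|\la K,\nu\otimes\nu'\ra|\le\iint k(s,s')\,n_s(\nu)\,n_{s'}(\nu')\,\fm(\dd s)\fm(\dd s'),\\
k(s,s'):=\sup_{x,x'}\frac{|(\cL_s\otimes\cL_{s'})K(x,x')|}{\sqrt{ss'}\,a(x)a(x')} .
\end{gather*}
The operator $\cL_1$ integrates the gradient along the segment from $0$ to $x$. For $s\le1/2$, the operator $\cL_s$ convolves the gradient with $-s\nabla\gamma_s$. This function has mean zero and satisfies
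\[
\int|s\nabla\gamma_s|\,w^r\le C\sqrt s,\qquad\int|s\nabla\gamma_s(y)|\,w(y)^r\omega(|y|)\,\dd y\le C\sqrt s\,\omega(\sqrt s).
\]
Using the cancellation in the variable with the smaller of $s,s'$, we get
\begin{equation}\label{eq:LL}
|(\cL_s\otimes\cL_{s'})K(x,x')|\le C\reg{\nabla K}\sqrt{ss'}\,\Omega(s,s')\,w(x)^{1+r}w(x')^{1+r}.
\end{equation}
In particular $k\le C\reg{\nabla K}\Omega$. The Cauchy-Schwarz inequality for the measure $\Omega\,\dd\fm\,\dd\fm$ gives
\begin{equation}\label{eq:schur}
\iint\Omega(s,s')\sqrt{\lambda(s)\lambda(s')}\,n_s(\nu)n_{s'}(\nu')\,\fm(\dd s)\fm(\dd s')\le\|\nu\|\|\nu'\| .
\end{equation}
Hence $\|K\|'\le C\reg{\nabla K}$.

Now let $K_n\bto0$, and let $k_n$ be the corresponding functions. Then $k_n\to0$ pointwise. Indeed, dominated convergence applies for bounded $(x,x')$, while \eqref{eq:LL} and $\ell\to\infty$ apply elsewhere. By \eqref{eq:schur}, the region $\{s\wedge s'<s_0\}$ contributes at most $C\lambda(s_0)^{-1/2}$ to $\|K_n\|'$. On its complement $\fm\otimes\fm$ is finite and $\kappa$ is bounded below. The contribution of the complement is thus at most a constant times the $L^2$ norm of $k_n$ there, which tends to zero. Let $n\to\infty$ and then $s_0\to0$.
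\end{proof}

\subsection{Stochastic integrals and brackets}

A process of functions or kernels has \emph{finite rank} if it has the form $g_s=\sum_jc^j_sf_j$ or $K_s=\sum_{i,j}c^{ij}_sf_i\otimes f_j$, with finitely many deterministic $f_j\in\cC_b^2$. Put $Z^j=\la f_j,\mu\ra$, which is a semimartingale by the next lemma. We set
\begin{gather*}
\la g_s,\dd\mu_s\ra=\sum_jc^j_s\,\dd Z^j_s,\qquad\la g_s,\dd[\mu,N]^c_s\ra=\sum_jc^j_s\,\dd[Z^j,N]^c_s,\\
\la K_s,\dd[\mu,\mu]^c_s\ra=\sum_{i,j}c^{ij}_s\,\dd[Z^i,Z^j]^c_s .
\end{gather*}
For the first integral we use the stronger seminorm
\[
\|f\|''=\|f\|'+\sup_v\frac{|\nabla f(v)|/w(v)+|\nabla^2f(v)|}{\ell(|v|)} .
\]
If $f_n\bto0$ to second order, then $\|f_n\|''\to0$.

\begin{lemma}\label{lem:integral}
For $f\in\cC_b^2$, the process $\la f,\mu\ra$ is an $\bH$-semimartingale. If $f^n$ are $\bH$-adapted c\`adl\`ag processes of finite rank with $\sup_s\|f^n_s\|''\to0$ in probability, then $\int_0^\cdot\la f^n_{s-},\dd\mu_s\ra\to0$ in \'Emery's semimartingale topology.
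\end{lemma}

\begin{proof}
Let $\Gamma_t=\ell(Y^*)(w(Y^*)|V|_t+[Y]_t)$, an integrable increasing process. For $f\in\cC_b^2$ and $s<t$, It\^o's formula for $f(Y)$ and the immersion of $\bG$ in $\bH$ give
\begin{equation}\label{eq:drift}
\big|\bE[\la f,\mu_t-\mu_s\ra|\cH_s]\big|=\big|\bE[f(Y_t)-f(Y_s)|\cG_s]\big|\le\|f\|''\,\bE[\Gamma_t-\Gamma_s|\cG_s].
\end{equation}
So $\la f,\mu\ra$ is a c\`adl\`ag quasimartingale, hence a semimartingale.

Take a partition and $\cH_{t_i}$-measurable random functions $f_i$ in a finite-dimensional subspace of $\cC_b^2$, with $\|f_i\|''\le1$. Put $\xi_i=\la f_i,\Delta_i\mu\ra$. Then
\[
\sum_i\xi_i^2\le Q^\pi,\qquad|\xi_i|\le L_{t_i}+L_{t_{i+1}},\qquad\sum_i\bE\big|\bE[\xi_i|\cH_{t_i}]\big|\le\bE\Gamma_T .
\]
For the last bound, note that \eqref{eq:drift} holds simultaneously for all $f$ in the subspace.

Let $\tau$ be the first index $j$ with $\sum_{i<j}\xi_i^2>R^2$ or $L_{t_j}>R$, or the last index if there is none. The probability of stopping before the last index is at most $\vartheta(R^2)+\bE L_0/R$. Moreover $(\sum_{i<\tau}\xi_i^2)^{1/2}\le2R+L_{t_\tau}$. The Doob decomposition and Davis' inequality yield
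\[
\bE\max_{j\le\tau}\Big|\sum_{i<j}\xi_i\Big|\le C(R+\bE L_0+\bE\Gamma_T).
\]
Thus the sums $\sum_i\xi_i$ are bounded in probability, uniformly over all the choices made.

Passing to the limit in Riemann sums, the same holds for $\int_0^TH_s\la f_{s-},\dd\mu_s\ra$, where $H$ is elementary with $|H|\le1$, and $f$ has finite rank with $\|f_s\|''\le1$. Apply this to $f^n_s/\max(\eta,\|f^n_s\|'')$ for $\eta>0$. With probability tending to one this process equals $f^n/\eta$. Letting $n\to\infty$ and then $\eta\to0$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:bracket}
For each finite family $(f_j)\subset\cC_b^2$ there is a random variable $Q$, with $\bP(Q>R)\le\vartheta(R)$ for all $R$, such that a.s.\ $\sum_s\|\Delta\mu_s\|^2\le Q$ and
\[
\int_0^T\big|\la K_s,\dd[\mu,\mu]^c_s\ra\big|\le Q\sup_s\|K_s\|',\qquad\int_0^T\big|\la g_s,\dd[\mu,N]^c_s\ra\big|\le\Big(Q\int_0^T(\|g_s\|')^2\dd[N]_s\Big)^{1/2}
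\]
for all measurable $K$ and $g$ of finite rank built on this family.
\end{lemma}

\begin{proof}
Choose partitions $\pi_n$, with mesh tending to zero, along which the discrete covariations of the $Z^j$ converge a.s., uniformly in time, to the brackets. Let $Q=\liminf_nQ^{\pi_n}$. The tail bound follows from Fatou's lemma, and the bound on the jumps from lower semicontinuity.

Fix a sample point with $Q<\infty$. Along a subsequence, the measures $\sum_i\|\Delta_i\mu\|^2\delta_{t_{i+1}}$ converge weakly to a measure $q$ of mass $Q$. For a constant kernel $K=\sum c^{ij}f_i\otimes f_j$ we have $|\la K,\Delta_l\mu\otimes\Delta_l\mu\ra|\le\|K\|'\|\Delta_l\mu\|^2$. In the limit,
\[
\Big|\sum_{i,j}c^{ij}\,\dd[Z^i,Z^j]\Big|\le\|K\|'\,\dd q .
\]
The densities with respect to $q$ satisfy this inequality almost everywhere for all rational matrices $c$, hence for all $c$. This proves the first estimate. Apply it to $g_s\otimes g_s/(\|g_s\|')^2$, with $0/0=0$. The Kunita-Watanabe inequality then gives the second.
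\end{proof}

The semimartingale topology is complete \cite{Emery}. The two lemmas therefore extend the three integrals to limits of finite-rank integrands, as follows.
\begin{itemize}
\item $\int\la f_{s-},\dd\mu_s\ra$ is defined if $\sup_s\|f_s-f^n_s\|''\to0$ a.s.\ for some adapted c\`adl\`ag $f^n$ of finite rank. It is a semimartingale.
\item $\int\la K_s,\dd[\mu,\mu]^c_s\ra$ is defined if $\sup_s\|K_s-K^n_s\|'\to0$ a.s.\ for some bounded-path optional $K^n$ of finite rank.
\item $\int\la g_s,\dd[\mu,N]^c_s\ra$ is defined if $\int(\|g_s\|')^2\dd[N]_s<\infty$ and $\int(\|g_s-g^n_s\|')^2\dd[N]_s\to0$ a.s.\ for some optional $g^n$ of finite rank.
\end{itemize}
The last two are continuous processes of finite variation. By the same lemmas, none of the limits depends on the approximating sequence.

\section{It\^o-Wentzell-Lions chain rule with a conditional flow of measures}\label{sec:chain}

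\subsection{It\^o-Wentzell-Lions formula for measure functionals}

\begin{definition}\label{def:measure}
A field $u$ on $\cP_2$ satisfying \eqref{eq:field} is \emph{regular} if the following hold for every compact $\cK\subset\cP_2$.
\begin{enumerate}[i)]
\item Almost surely, $u_t$, $\partial_\mu u_t$, $\partial_v\partial_\mu u_t$ and $\partial_\mu^2u_t$ exist and are continuous in $(\mu,v,v')$. They are c\`adl\`ag in $t$ for uniform convergence on compact sets, and
\[
\sup_{t\le T,\,\mu\in\cK}\Big\{\reg{\partial_\mu u_t(\mu,\cdot)}+\|\partial_v\partial_\mu u_t(\mu,\cdot)\|_\infty+\reg{\partial^2_\mu u_t(\mu,\cdot,\cdot)}\Big\}<\infty .
\]
\item Each $\phi_t$ is continuous, and $\int_0^T\sup_\cK|\phi_s|\,\dd|A|_s<\infty$ a.s.
\item Each $\psi_t$ is continuous, and $\sup_\cK|\psi|$ is $N$-dominated.
\item Each $\partial_\mu\psi_t$ exists and is continuous in $(\mu,v)$, and $\sup_{\mu\in\cK}\reg{\partial_\mu\psi(\mu,\cdot)}$ is $N$-dominated.
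\end{enumerate}
Condition iv) is waived if $[\la f,\mu\ra,N]=0$ for all $f\in\cC_b^2$. The term containing $D\psi$ below is then read as zero.
\end{definition}

\begin{theorem}\label{thm:measure}
Let Assumption \ref{ass:Y} hold and let $u$ be regular. Then $u_t(\mu_t)$ is an $\bH$-semimartingale and, almost surely for all $t$,
\begin{align}
u_t(\mu_t)-u_0(\mu_0)={}&\int_0^t\phi_s(\mu_{s-})\dd A_s+\int_0^t\psi_s(\mu_{s-})\dd N_s+\int_0^t\la Du_{s-}(\mu_{s-}),\dd\mu_s\ra\nonumber\\
&+\frac12\int_0^t\la D^2u_{s-}(\mu_{s-}),\dd[\mu,\mu]^c_s\ra+\int_0^t\la D\psi_s(\mu_{s-}),\dd[\mu,N]^c_s\ra\label{eq:measure}\\
&+\sum_{s\le t}\Big\{u_s(\mu_s)-u_s(\mu_{s-})-\la Du_{s-}(\mu_{s-}),\Delta\mu_s\ra\Big\}.\nonumber
\end{align}
All the integrals are well defined and the sum converges absolutely.
\end{theorem}

\begin{proof}
\emph{Step 1: Projection.} Let $u^n_t(\mu)=u_t(\Pi_n\mu)$, and define $\phi^n,\psi^n$ in the same way. The vector $Z=(\la\chi^n_j,\mu\ra)_j$ is a semimartingale in a simplex, and the field $z\mapsto u_t(\sum_jz_j\delta_{j/n})$ satisfies the hypotheses of Lemma \ref{lem:finite}. That lemma gives \eqref{eq:measure} for $u^n$, with the finite-rank integrands
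\[
Du^n(\mu)=S_nDu(\Pi_n\mu),\qquad D^2u^n(\mu)=S_nD^2u(\Pi_n\mu),\qquad D\psi^n(\mu)=S_nD\psi(\Pi_n\mu).
\]
The normalisation of these derivatives plays no role. For each sample point, the flow, the segments joining $\mu_{s-}$ to $\mu_s$, and their images under all the $\Pi_n$ lie in one set $\cK=\cK_R$ with $R\in\mathbb N$. Clearly $u^n_t(\mu_t)\to u_t(\mu_t)$ for all $t$.

\emph{Step 2: The integrals involving $u$.} We claim that, almost surely,
\begin{equation}\label{eq:uniform}
\sup_s\|Du^n_s(\mu_s)-Du_s(\mu_s)\|''\to0,\qquad\sup_s\|D^2u^n_s(\mu_s)-D^2u_s(\mu_s)\|'\to0 .
\end{equation}
It suffices to check this along subsequences and times $s_n$ that are either nonincreasing or strictly increasing, with limit $s$. By i) and Lemma \ref{lem:proj}, both $Du^n_{s_n}(\mu_{s_n})$ and $Du_{s_n}(\mu_{s_n})$ converge in the sense of $\bto$, to second order, and to the same limit. This limit is $Du_s(\mu_s)$ or $Du_{s-}(\mu_{s-})$. The kernels behave in the same way. Proposition \ref{prop:qv} ii) gives \eqref{eq:uniform}. Hence the two integrals involving $u$ in \eqref{eq:measure} are well defined, and are the limits of those for $u^n$.

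\emph{Step 3: The integrals involving $\phi$ and $\psi$.} The $\dd A$ integrals converge by dominated convergence. Likewise $\int|\psi^n_s(\mu_{s-})-\psi_s(\mu_{s-})|^2\dd\la N\ra_s\to0$ a.s., so the $\dd N$ integrals converge uniformly in probability.

Put $H_s=\sup_{\mu\in\cK}\reg{\partial_\mu\psi_s(\mu,\cdot)}$. For each $s$ we have $D\psi^n_s(\mu_{s-})\bto D\psi_s(\mu_{s-})$. So the $\|\cdot\|'$ seminorm of the difference tends to zero, and it is bounded by $CH_s$. Since $\int H^2\dd[N]<\infty$, the $\dd[\mu,N]^c$ integral is well defined and is the limit of those for $\psi^n$.

\emph{Step 4: The jumps.} Each summand for $u^n$ converges to the corresponding summand for $u$. Split it as in \eqref{eq:jumpsplit}. With $\nu=\Delta\mu_s$, the first part is
\[
\int_0^1(1-\lambda)\la D^2u^n_{s-}(\mu_{s-}+\lambda\nu),\nu\otimes\nu\ra\,\dd\lambda .
\]
By Lemma \ref{lem:proj} and Proposition \ref{prop:qv}, the summand is therefore bounded, uniformly in $n$, by a finite random constant times
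\[
\|\Delta\mu_s\|^2+\sup_\cK|\phi_s|\,|\Delta A_s|+H_s\|\Delta\mu_s\||\Delta N_s| .
\]
This is summable by Lemma \ref{lem:bracket} and the Cauchy-Schwarz inequality. When iv) is waived, $\mu$ and $N$ have no common jumps and the last term is absent. Dominated convergence completes the proof.
\end{proof}

\subsection{The joint chain rule}

\begin{definition}\label{def:joint}
A field $u$ on $\bR^m\times\cP_2$ satisfying \eqref{eq:field} is \emph{jointly regular} if the following hold.
\begin{enumerate}[i)]
\item Definition \ref{def:measure} holds with $(x,\mu)$ in place of $\mu$ and with compact sets $\cK\subset\bR^m\times\cP_2$. The derivative $\partial_\mu\psi_t$ need only be continuous in $(\mu,v)$ for each $x$.
\item The derivatives $\partial_xu$, $\partial^2_{xx}u$ and $\partial_\mu\partial_xu$ exist, and are continuous and c\`adl\`ag as in Definition \ref{def:measure} i). Moreover $\sup_{t\le T,\,(x,\mu)\in\cK}\reg{\partial_\mu\partial_xu_t(x,\mu,\cdot)}<\infty$ a.s.
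\item Each $\partial_x\psi_t$ exists and is continuous in $(x,\mu)$, and $\sup_\cK|\partial_x\psi|$ is $N$-dominated.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:joint}
Let Assumption \ref{ass:Y} hold, let $u$ be jointly regular, and let $X$ be any c\`adl\`ag $\bR^m$-valued $\bH$-semimartingale. Then $u_t(X_t,\mu_t)$ is an $\bH$-semimartingale and, almost surely for all $t$,
\begin{align}
u_t(X_t&,\mu_t)-u_0(X_0,\mu_0)\nonumber\\
={}&\int_0^t\phi_s\,\dd A_s+\int_0^t\psi_s\,\dd N_s+\int_0^t\partial_xu_{s-}\cdot\dd X_s+\int_0^t\la Du_{s-},\dd\mu_s\ra\nonumber\\
&+\frac12\int_0^t\trace\{\partial^2_{xx}u_{s-}\,\dd[X,X]^c_s\}+\sum_{i=1}^m\int_0^t\la D\partial_{x_i}u_{s-},\dd[\mu,X^i]^c_s\ra\nonumber\\
&+\frac12\int_0^t\la D^2u_{s-},\dd[\mu,\mu]^c_s\ra+\int_0^t\partial_x\psi_s\cdot\dd[X,N]^c_s+\int_0^t\la D\psi_s,\dd[\mu,N]^c_s\ra\label{eq:joint}\\
&+\sum_{s\le t}\Big\{u_s(X_s,\mu_s)-u_s(X_{s-},\mu_{s-})-\partial_xu_{s-}\cdot\Delta X_s-\la Du_{s-},\Delta\mu_s\ra\Big\}.\nonumber
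\end{align}
Omitted arguments are $(X_{s-},\mu_{s-})$, and the sum converges absolutely.
\end{theorem}

The low regularity required in Theorem \ref{thm:measure} allows us to prove this by iteration.

\begin{proof}
Write $X=X_0+M^X+V^X$, where $M^X$ is a local martingale with bounded jumps and $V^X$ has finite variation. For each fixed $\mu$, Lemma \ref{lem:finite} expands $\bar u_t(\mu):=u_t(X_t,\mu)$. The expansion is again of the form \eqref{eq:field}.

Its martingale drivers are $N$ and $M^X$, with coefficients $\psi_s(X_{s-},\mu)$ and $\partial_xu_{s-}(X_{s-},\mu)$. These satisfy iii) and iv) of Definition \ref{def:measure}, because $X_-$ is predictable and has bounded paths.

Its finite variation drivers are $A$, $V^X$, $[X,X]^c$, $[X,N]^c$ and $\sum_{s\le\cdot}|\Delta X_s|^2$. The coefficient of the last one is $J_s(\mu)/|\Delta X_s|^2$, where $J_s(\mu)$ is the jump term of Lemma \ref{lem:finite} and $0/0=0$. All these coefficients are optional and continuous in $\mu$. They satisfy ii) by the hypotheses, the Kunita-Watanabe inequality and \eqref{eq:jumpbound}.

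Condition i) for $\bar u$ holds since $X$ is c\`adl\`ag. Thus $\bar u$ is regular and Theorem \ref{thm:measure} applies. Adding $J_s(\mu_{s-})$ to the summand in \eqref{eq:measure} gives the summand in \eqref{eq:joint}.
\end{proof}

\subsection{The case of a Brownian common noise}

Take the setting of \cite[Section 4]{dRP}. The space is a product $\Omega^0\times\Omega^1$ whose factors carry Brownian motions $W^0$ and $W^1$. The filtration $\bG$ is that of the first factor, and $\bH=\bF$. The process $X$ is an It\^o process and
\[
\dd Y_t=b_t\,\dd t+\sigma^0_t\,\dd W^0_t+\sigma^1_t\,\dd W^1_t,\qquad\dd u_t=\phi_t\,\dd t+\psi^0_t\cdot\dd W^0_t+\psi^1_t\cdot\dd W^1_t .
\]
This is Case (I). Let tildes and hats denote independent copies in the second factor, and put $\Sigma=\sigma^0(\sigma^0)^\intercal+\sigma^1(\sigma^1)^\intercal$. The integrals in \eqref{eq:joint} become
\begin{align}
\la f_s,\dd\mu_s\ra&=\tilde\bE\Big[\nabla f_s(\tilde Y_s)\cdot\tilde b_s+\tfrac12\trace\{\nabla^2f_s(\tilde Y_s)\tilde\Sigma_s\}\Big]\dd s+\tilde\bE\big[(\tilde\sigma^0_s)^\intercal\nabla f_s(\tilde Y_s)\big]\cdot\dd W^0_s,\nonumber\\
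\la K_s,\dd[\mu,\mu]^c_s\ra&=\hat\bE\tilde\bE\Big[\sum_{i,j}\partial_{v_i}\partial_{v'_j}K_s(\tilde Y_s,\hat Y_s)\big(\tilde\sigma^0_s(\hat\sigma^0_s)^\intercal\big)_{ij}\Big]\dd s,\label{eq:brownian}\\
\la g_s,\dd[\mu,W^0]^c_s\ra&=\tilde\bE\big[(\tilde\sigma^0_s)^\intercal\nabla g_s(\tilde Y_s)\big]\dd s,\qquad\la g_s,\dd[\mu,W^1]^c_s\ra=0.\nonumber
\end{align}
For finite-rank integrands, this follows by conditioning It\^o's formula on the first factor. It extends to the integrands in \eqref{eq:joint} by dominated convergence along the approximations used above. In particular, no measure derivative of $\psi^1$ is needed, and \eqref{eq:joint} is the formula of \cite[Section 4.3]{dRP}.

The hypotheses in \cite{dRP} use more moments of $Y$ and weaker norms of the derivatives. That version also follows.

\begin{corollary}\label{cor:dRP}
In this setting, suppose that $\bE\int_0^T(|b_s|^2+|\sigma^0_s|^4+|\sigma^1_s|^4)\,\dd s<\infty$. Then \eqref{eq:joint}, read through \eqref{eq:brownian}, remains valid when Definition \ref{def:joint} is modified as follows. The measure derivatives are Fr\'echet derivatives of the lifts to $L^2$, and $\partial_x\partial_\mu u$ replaces $\partial_\mu\partial_xu$. The derivatives of $u$ are jointly continuous in all variables, including $t$, but continuity of all measure derivatives is required only at points with $v,v'\in\Supp(\mu)$. The norms $\reg\cdot$ and $\|\cdot\|_\infty$ are replaced by those of $L^2(\mu)$ or $L^2(\mu\otimes\mu)$.
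\end{corollary}

\begin{proof}
We use the mollification of \cite[Theorem 5.99]{CD1}.

\emph{Step 1: Mollification.} Let $\zeta$ be an independent standard Gaussian vector, and $\Theta_n\mu=\Law(\rho_n(\xi+\zeta/n))$ for $\xi\sim\mu$. For every $\mu$, the support of $\Theta_n\mu$ is the compact set $\rho_n(\bR^d)$. Compose $u,\phi,\psi^0,\psi^1$ with $\Theta_n$. The Lions derivative of $F^n=F\circ\Theta_n$ is
\[
\partial_\mu F^n(\mu,v)=\bE^\zeta\big[\nabla\rho_n(v+\zeta/n)^\intercal\,\partial_\mu F(\Theta_n\mu,\rho_n(v+\zeta/n))\big],
\]
and the second derivatives are similar averages. Only points of the support occur. So these derivatives are continuous everywhere, and bounded in $v,v'$, uniformly on compact sets of the other variables. For $\psi^0$, the bound is a constant times the $L^2(\Theta_n\mu)$ norm of $\partial_\mu\psi^0$. This holds because the density of $\xi+\zeta/n$ is bounded below on the support of $\rho_n$, uniformly for $\mu$ in a compact set.

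The linear derivatives also exist. Put $G=\partial_\mu F^n$. If $\mu$ has an atom at $y$, sliding a mass $\eps$ along the segment from $y$ to $y'$ shows that
\[
\frac{\dd}{\dd\eps}\Big|_{0+}F^n\big(\mu+\eps(\delta_{y'}-\delta_y)\big)=\int_0^1G(\mu,y+\lambda(y'-y))\cdot(y'-y)\,\dd\lambda .
\]
Sliding it through the origin gives the same derivative. Hence $v\mapsto\int_0^1G(\mu,\lambda v)\cdot v\,\dd\lambda$ has gradient $G(\mu,\cdot)$ and is the linear derivative of $F^n$. This holds first for finitely supported measures, and then in general by density. The same argument applied to $\partial_\mu u^n(\cdot,v)$ yields $D^2u^n$, and differentiating in $x$ yields $D\partial_xu^n$. So $u^n$ is jointly regular.

\emph{Step 2: Passage to the limit.} Theorem \ref{thm:joint} for $u^n$ is the desired formula for $u$, with $Y$ replaced by $Y^n=\rho_n(Y+\zeta/n)$ and $\zeta$ included in the second factor. Fix a point of the first factor. By \eqref{eq:rho}, the drift of $Y^n$ converges to $b$ in $L^2$ and its diffusion coefficients converge in $L^4$, with dominating functions independent of $n$.

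The laws $\Theta_n\mu_s$ stay in a compact set and converge to $\mu_s$. Each measure derivative, evaluated at $(X_s,\Theta_n\mu_s)$ and at the copies of $Y^n_s$, is therefore bounded in $L^2$ of the copies. It converges almost surely, because $Y_s\in\Supp(\mu_s)$ a.s. Hence it converges weakly in $L^2$. In \eqref{eq:brownian} it is paired with a coefficient that converges strongly in $L^2$.

All the integrands thus converge for almost every $s$. Dominated convergence gives convergence in $L^1(\dd s)$ for the Lebesgue integrals and in $L^2(\dd s)$ for the stochastic integrals.
\end{proof}

\section{Sharpness of the regularity condition}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $d=T=1$ and $r=0$, and let $\omega$ be a modulus for which \eqref{eq:dini} fails. There are an $\bF$-Brownian motion $Y$, a filtration $\bG\subset\bF$ and a deterministic function $u:[0,1]\times\cP_2(\bR)\to\bR$ with the following properties.
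\begin{enumerate}[i)]
\item The functions $u$, $\partial_tu$, $\partial_\mu u$, $\partial_v\partial_\mu u$ and $\partial^2_\mu u$ are bounded and jointly continuous.
\item $|\partial^2_\mu u_t(\mu,v,v')-\partial^2_\mu u_t(\mu,z,z')|\le C\omega(|v-z|+|v'-z'|)$.
\item With $\mu_t=\Law(Y_t|\cG_t)$, the process $u_t(\mu_t)$ is not a $\bG$-semimartingale.
\end{enumerate}
\end{theorem}

This $u$ satisfies Definition \ref{def:measure}, with the seminorm of Case (II), $A_t=t$ and $\psi=0$. So \eqref{eq:dini} cannot be weakened in Theorems \ref{thm:measure} and \ref{thm:joint}. The example carries over to every dimension through the first coordinate.

The idea is to hide signs in $Y$ at many scales. The conditional law then resembles a Cantor measure, and a single scalar observation moves mass across the gaps of all scales at once.

\begin{proof}
We construct a complex-valued $u$. Its real or its imaginary part is then the required function.

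\emph{Step 1: The process and the information.} Put $\eps_k=10^{-4k}$. Place consecutive time \emph{blocks} of lengths $\eps_p^2$, $p\ge1$, in $[0,1]$. Block $p$ has \emph{levels} $k=p,\dots,n$, where $n=n(p)>p$ is chosen in Step 5. The constants $c,C$ will not depend on $p$ or $n$.

Level $k$ cuts the block into \emph{periods} of length $\eps_k^2$, and each period carries an independent fair sign. Let $\xi_k(t)$ be the sign of the current period. Let $B$ and $\beta$ be independent Brownian motions, independent of all the signs and signals below. Let $\bF$ be generated by $B$ and $\beta$, with all signs and signals known at time zero. Set $Y_0=0$ and
\[
\dd Y_t=\xi_p(t)\xi_{p+1}(t)\cdots\xi_n(t)\,\dd B_t\quad\text{in block }p,
\]
with $\dd Y=\dd B$ after all the blocks. Then $Y$ is an $\bF$-Brownian motion.

The filtration $\bG$ observes $B$ and learns each sign at the end of its period. It also receives the following signals. Cut the block into \emph{steps} of length $h=\eps_{n+1}^2$. For a step starting at $t_0$, write $\xi_k=\xi_k(t_0)$. Draw $\sigma_k\in\{\pm1\}$, conditionally independently of each other and of the other signals given the signs, with conditional means $\theta_k\xi_k$, where
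\[
\theta_k=\frac{\sqrt h}{4\eps_k}.
\]
Draw also an independent fair sign $\zeta$. The observer learns $s_k=\zeta\sigma_k$ for all $k$ at time $t_0$, and learns $\zeta$ at the end of the step. In between, it receives a noisy observation of $\zeta$, described in Step 3.

Given the information from earlier steps, the $\xi_k$ are independent. Call their conditional means $m_k$. By Bayes' rule, conditioning further on $\sigma=\pm s$ changes these to
\[
m_k^\pm=\frac{m_k\pm\theta_ks_k}{1\pm\theta_ks_km_k},\qquad\text{so that}\qquad m_k^+-m_k^-=2\theta_ks_k\frac{1-m_k^2}{1-\theta_k^2m_k^2}.
\]
Each signal changes $m_k$ by a martingale increment of variance at most $\theta_k^2$, and a period contains $\eps_k^2/h$ signals. Hence $\bE m_k^2\le1/16$. During the step,
\begin{equation}\label{eq:post}
\bE[\xi_k|\cG_t]=m_k^-+q_t(m_k^+-m_k^-),\qquad q_t:=\bP(\zeta=1|\cG_t).
\end{equation}
Since $\sum_k\theta_k\le10^{-4}$, we have $q_{t_0}\in[1/3,2/3]$.

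\emph{Step 2: Gaps in the conditional law.} Let $\tau_k$ be the start of the current period of level $k$. Put $\tau_{n+1}=t_0$ and $v_k=\tau_{k+1}-\tau_k$. Then
\[
Y_{t_0}=y(\xi):=Y_{\tau_p}+\sum_{k=p}^n\xi_p\cdots\xi_kZ_k,\qquad Z_k=\int_{\tau_k}^{\tau_{k+1}}\prod_{j>k}\xi_j(t)\,\dd B_t .
\]
The signs appearing in $Z_k$ have been revealed by time $t_0$. So the map $y:\{\pm1\}^{\{p,\dots,n\}}\to\bR$ is $\cG_{t_0}$-measurable. The $Z_k$ are independent centred Gaussians with variances $v_k$.

Put $\varrho_k=\eps_k/200$. Fix $k>p$ and suppose that
\begin{equation}\label{eq:digits}
v_{k-1}>0,\qquad v_k\ge\eps_k^2/2 .
\end{equation}
The numbers $v_j/\eps_{j+1}^2$ are the digits, in base $10^8$, of the index of the step. So \eqref{eq:digits} holds for at least a third of the steps in the block. We claim that, with probability at least $0.87$,
\begin{equation}\label{eq:gap}
|y(\xi)-y(\xi')|\ge2\varrho_k\quad\text{for all sign vectors with }\xi_k\ne\xi_k'.
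\end{equation}

Indeed, $y(\xi)-y(\xi')=2\sum_je_jZ_j$ with $e_j\in\{0,\pm1\}$ and $(e_{k-1},e_k)\ne0$. Group the sums $\sum_{j\le k}e_jZ_j$ by the first index $j$ with $e_jv_j\ne0$. Each group contains at most $2\cdot3^{k-j}$ distinct sums. Each sum is Gaussian, with variance at least $\eps_{j+1}^2$ if $j<k$ and at least $\eps_k^2/2$ if $j=k$. The probability that one of them is below $2\varrho_k$ in absolute value is therefore at most
\[
2\varrho_k\Big(\frac{2\sqrt2}{\eps_k}+\sum_{j<k}\frac{2\cdot3^{k-j}}{\eps_{j+1}}\Big)\le0.09 .
\]
Also $\bP(\sum_{j>k}|Z_j|>\varrho_k)\le2\eps_{k+1}/\varrho_k=0.04$. This proves the claim.

Round each $y(\xi)$ to a point $\hat y(\xi)$ of a fixed grid, with error at most $\varrho_n/16$. Choose $R=R(p,n)$ so that, at each step, all the $\hat y(\xi)$ lie in $[-R,R]$ with probability at least $0.95$. When they do not, declare the step \emph{void}. Call a level $k>p$ \emph{good} if the step is not void and the sets $E_k^\pm=\{\hat y(\xi):\xi_k=\pm1\}$ are at distance at least $\varrho_k$. Under \eqref{eq:digits}, level $k$ is good with probability at least $3/4$.

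For a good level, take the function equal to $\pm\varrho_k$ on the $3\varrho_k/8$-neighbourhood of $E^\pm_k$ and to zero elsewhere. Let $f_k$ be its convolution with a smooth density supported in $[-\varrho_k/16,\varrho_k/16]$. For the other levels put $f_k=0$. For good levels,
\begin{equation}\label{eq:plateau}
f_k(v)=\varrho_k\xi_k\ \text{ if }|v-\hat y(\xi)|\le\varrho_k/4,\qquad|f_k'|\le C,\qquad|f_k''|\le C/\eps_k .
\end{equation}
Moreover $f_k'(v)=0$ unless the distance from $v$ to the range of $\hat y$ lies in $(\varrho_k/4,\varrho_k/2)$. Hence \emph{the derivatives $f_k'$ have disjoint supports}.

Put $\lambda_k=\varrho_k|m_k^+-m_k^-|$ for good levels, and $\lambda_k=0$ otherwise. Then
\begin{equation}\label{eq:lambda}
0\le\lambda_k\le\sqrt h,\qquad\text{and, under \eqref{eq:digits},}\qquad\bE\lambda_k\ge2\varrho_k\theta_k\Big(\frac34-\frac1{16}\Big)\ge c\sqrt h .
\end{equation}

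\emph{Step 3: The noisy observation.} The \emph{type} of a step is the triple $(\hat y,(s_k),(m_k))$, or ``void''. It is $\cG_{t_0}$-measurable and has finitely many possible values. Let
\[
\varsigma=\inf\{t\ge t_0:|B_t-B_{t_0}|\ge\varrho_n/16\},
\]
and choose $h'<h$ with $\bP(\varsigma>t_0+h')\ge1/2$. Assign to the possible types disjoint deterministic closed intervals inside $(t_0,t_0+h')$. This device will allow $u$ to be deterministic.

On the interval $I=[t_I,t_I+|I|]$ of the realised type, the observer sees
\[
O_t=|I|^{-1}\zeta\,(t-t_I)+|I|^{-1/2}(\beta_t-\beta_{t_I}).
\]
This completes the recursive definition of $\bG$. On $I$, the process $q$ is a continuous $\bG$-martingale with
\[
\log\frac{q_t}{1-q_t}=\log\frac{q_{t_0}}{1-q_{t_0}}+2O_t,\qquad\dd[q]_t=4|I|^{-1}q_t^2(1-q_t)^2\,\dd t .
\]
For each of the assigned intervals, fix a smooth cutoff $\chi_I$ with values in $[0,1]$. It is supported in the interior of $I$, equals one on the middle third, and has $\int|\chi_I'|=2$.

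Let $\mathcal E$ be the event that $\varsigma>t_0+h'$ and $|\beta_t-\beta_{t_I}|\le|I|^{1/2}$ on $I$. On $\mathcal E$ we have $|O|\le2$. Therefore
\begin{equation}\label{eq:event}
\bP(\mathcal E|\cF_{t_0})\ge c,\qquad\int_I\chi_I\,\dd[q]\ge c\ \text{ on }\mathcal E .
\end{equation}

\emph{Step 4: The functional.} For $p<l\le n$ define
\[
g_l=\sum_{k\le l}s_kf_k,\qquad\Lambda_l=\sum_{k\le l}\lambda_k,\qquad c_l=\sum_{k\le l,\ k\text{ good}}s_k\varrho_km_k^- .
\]
These depend only on the type. Up to time $\varsigma\wedge(t_0+h')$ we have $|Y_t-\hat y(\xi)|\le\varrho_n/8$. So \eqref{eq:post} and \eqref{eq:plateau} give
\begin{equation}\label{eq:affine}
\la g_l,\mu_t\ra=c_l+\Lambda_lq_t .
\end{equation}
Put $\alpha_l=\omega(\eps_l)-\omega(\eps_{l+1})$ for $l<n$, and $\alpha_n=\omega(\eps_n)$. On the interval $I$ assigned to a type, set
\[
u_t(\mu)=\frac{b^2}p\,\chi_I(t)\sum_{l:\Lambda_l>0}\alpha_l\Lambda_l^2\exp\Big(\mathrm i\,\frac{\la g_l,\mu\ra-c_l}{b\Lambda_l}\Big),
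\]
where $b=b(p)>0$ is small. Set $u=0$ at all other times. This function is deterministic.

In block $p$, the functions $u$, $\partial_tu$, $\partial_\mu u$ and $\partial_v\partial_\mu u$ are uniformly $O(b)$. We choose $b$ so small that they are bounded by $1/p$. Next,
\[
\partial^2_\mu u_t(\mu,v,v')=\frac1p\sum_{k,k'}a_{kk'}(t,\mu)f_k'(v)f'_{k'}(v'),\qquad|a_{kk'}|\le\sum_{l\ge k\vee k'}\alpha_l=\omega(\eps_{k\vee k'}).
\]
At each point at most one $f'_k$ is nonzero. By monotonicity and concavity of $\omega$,
\[
\omega(\eps_k)|f_k'(v)-f_k'(z)|\le C\omega(\eps_k)\min\Big(1,\frac{|v-z|}{\eps_k}\Big)\le C\omega(|v-z|).
\]
So $\partial^2_\mu u$ is bounded by $C/p$ in block $p$, and satisfies ii). All these bounds tend to zero with $p$, which gives continuity at the time where the blocks accumulate. This proves i) and ii).

\emph{Step 5: The drift has infinite variation.} Suppose that the bounded process $u_t(\mu_t)$ is a $\bG$-semimartingale. It is then special. Let $U$ be the predictable finite variation part of its canonical decomposition.

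For each step put $G=\sum_l\alpha_l\Lambda_l^2$. By \eqref{eq:affine}, on the realised interval $I$ and up to time $\varsigma$,
\[
u_t(\mu_t)=\frac Gp\,b^2\chi_I(t)e^{\mathrm iq_t/b},\qquad\text{so that}\qquad\dd U_t=\frac Gp\,e^{\mathrm iq_t/b}\Big(b^2\chi_I'(t)\,\dd t-\frac12\chi_I(t)\,\dd[q]_t\Big).
\]
By \eqref{eq:event}, and for $b$ small, the variation of $U$ over $I$ is at least $cG/p$ on $\mathcal E$. The variation over block $p$ is thus at least $c\,\Gamma_p/p$, where $\Gamma_p$ is the sum of $G\mathbf 1_{\mathcal E}$ over the $\eps_p^2/h$ steps of the block.

Summation by parts gives
\[
\Sigma_p:=\sum_{l=p+1}^n\alpha_l(l-p)^2=\sum_{l=p+1}^n\big(2(l-p)-1\big)\,\omega(\eps_l).
\]
By \eqref{eq:lambda}, $\Lambda_l\le(l-p)\sqrt h$, and the average of $\bE\Lambda_l$ over the steps is at least $c(l-p)\sqrt h$. Jensen's inequality and \eqref{eq:event} yield
\[
\Gamma_p\le\eps_p^2\Sigma_p,\qquad\bE\Gamma_p\ge c\,\eps_p^2\Sigma_p .
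\]
Hence $\bP(\Gamma_p\ge c\,\eps_p^2\Sigma_p)\ge c$.

The failure of \eqref{eq:dini} is equivalent to $\sum_ll\,\omega(\eps_l)=\infty$. We can therefore choose $n(p)$ with $\eps_p^2\Sigma_p\ge p$. Then, in every block, the variation of $U$ exceeds a fixed positive constant with probability at least $c$. With probability at least $c$ this happens in infinitely many blocks. So $U$ does not have finite variation, a contradiction.
\end{proof}

\end{document}
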